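\documentclass{amsart}

\title[Self-expanders asymptotic to a double cone]{Spectral properties and classification of self-expanders asymptotic to a double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\begin{abstract}
A rotationally symmetric double cone is the standard example of an initial hypersurface from which the
mean curvature flow is not unique. Computations of Angenent, Chopp and Ilmanen from 1995 suggest that it has at
most three smooth self-similar evolutions. We prove this in $\mathbb R^{n+1}$ for every $n\geq 2$, and
we allow the two nappes to have different apertures. There is a critical curve in the plane of apertures such
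that, besides a pair of discs, the self-expanders asymptotic to the cone are:
\begin{enumerate}
\item none, below the curve;
\item exactly one, which is stable and degenerate, on the curve;
\item exactly two, of Morse indices $0$ and $1$, above the curve.
\end{enumerate}
The proof finds the rank of the zero eigenvalue of the Jacobi operator by separation of variables, and then
determines the sign of the third variation at a degenerate expander.
\end{abstract}

\maketitle


\section{Introduction and main results}

\subsection{Self-expanders and non-uniqueness of the flow}

Let $\Sigma\subset\mathbb R^{n+1}$, $n\geq2$, be a smooth properly embedded hypersurface with position vector $X$
and mean curvature vector $\vec H$. It is a \emph{self-expander} if $\vec H=X^{\perp}$, that is, if the family
$\sqrt{2\tau}\,\Sigma$, $\tau>0$, moves by mean curvature. Self-expanders are the critical points of the area with
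weight $e^{|X|^2/2}$. The second variation of this area is
\[
-\int_\Sigma \phi\,\mathcal L\phi\; e^{|X|^2/2},\qquad \mathcal L=\Delta_\Sigma+X\cdot\nabla+|A|^2-1 .
\]
\begin{definition}
The expander $\Sigma$ is \emph{asymptotic} to a cone $\mathcal C$ if $\varepsilon\Sigma\to\mathcal C$ as
$\varepsilon\to0$, smoothly and with multiplicity one on compact subsets of $\mathbb R^{n+1}\setminus\{0\}$.
Its \emph{index} is the index of the second variation on compactly supported functions. Its \emph{nullity} is
the dimension of the kernel of $\mathcal L$ in $L^2(e^{|X|^2/2})$. It is \emph{degenerate} if the nullity is positive.
\end{definition}
The expanders asymptotic to $\mathcal C$ are the smooth self-similar ways of continuing the flow from $\mathcal C$,
and one would like to know how many there are. Write $X=(x,Y)\in\mathbb R\times\mathbb R^n$ and $r=|Y|$. For
$\sigma_-,\sigma_+>0$, consider the double cone
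\[
\mathcal C(\sigma_-,\sigma_+)=\{r=\sigma_-|x|,\ x\leq0\}\cup\{r=\sigma_+x,\ x\geq0\}.
\]
The following facts are known about it.
\begin{enumerate}
\item Each nappe is the asymptotic cone of a rotationally symmetric expander which is an entire graph over
$\mathbb R^n$ (see \cite{EH}, \cite{ACI}). The two graphs form a disconnected expander.
\item If $\sigma_-=\sigma_+=\sigma$, there is also a connected expander when $\sigma$ is large, so the flow is not
unique. In $\mathbb R^3$ the computed threshold is $\arctan\sigma\approx66^\circ$ (see \cite{ACI}).
\item Above the threshold there are at least two connected expanders (see \cite{Hel}). General existence theorems
for additional expanders are proved in \cite{BW2} and \cite{BW3}.
\item A smooth mean curvature flow coming out of a rotationally symmetric double cone is rotationally symmetric
(see \cite{Chen}). In particular, every expander asymptotic to $\mathcal C(\sigma_-,\sigma_+)$ is $O(n)$-invariant.
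\end{enumerate}
Statements (1)--(3) bound the number of expanders from below. The numerical picture going back to \cite{ACI} is that
the aperture, as a function of the radius of the neck, has a single critical point, so that the bound in (3) is
exact. To our knowledge this has not been proved in any dimension, and no sharp upper bound is known for unequal
apertures. We settle both questions.

\subsection{Construction of rotational expanders}
Set $m=n-1$. The hypersurface $r=g(x)$ is an expander if and only if
\begin{equation}
\label{ode}
(\arctan g')'=g+\frac mg-xg' .
\end{equation}
We shall see that all initial data $(g(0),g'(0))$ in the half-plane $\mathcal M=(0,\infty)\times\mathbb R$ give a
solution on the whole line, and that the limits
\[
\sigma_\pm=\lim_{x\to\pm\infty}\frac{g(x)}{|x|}
\]
exist and are positive. Every connected invariant expander asymptotic to a double cone arises in this way. The
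problem is therefore to count the preimages of a point under the map $(\sigma_-,\sigma_+):\mathcal M\to(0,\infty)^2$.

\subsection{Spectral properties and classification}
\begin{theorem}
\label{thm1}
For every $n\geq2$ there are a number $\alpha>0$ and a decreasing $C^1$ involution $\Theta$ of $(\alpha,\infty)$
with the following properties. The cone $\mathcal C(\sigma_-,\sigma_+)$ is the asymptotic cone of exactly one
disconnected expander, which has index and nullity $0$. For the connected expanders asymptotic to it:
\begin{enumerate}
\item If $\sigma_-\leq\alpha$, or if $\sigma_->\alpha$ and $\sigma_+<\Theta(\sigma_-)$, there is none.
\item If $\sigma_->\alpha$ and $\sigma_+=\Theta(\sigma_-)$, there is exactly one. It has index $0$ and nullity $1$.
\item If $\sigma_->\alpha$ and $\sigma_+>\Theta(\sigma_-)$, there are exactly two. They have indices $0$ and $1$, and
nullity $0$.
\end{enumerate}
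\end{theorem}
\noindent{\bf Remark.} For $\sigma_-=\sigma_+$ the threshold is the unique fixed point of $\Theta$, and all the
expanders are symmetric in the hyperplane $x=0$. The result of \cite{Chen} is used only to reduce Theorem \ref{thm1}
to $O(n)$-invariant expanders.

\smallskip

The main step is to show that the map $(\sigma_-,\sigma_+)$ folds in the same direction at all its singular points.
\begin{theorem}
\label{thm2}
Let $g$ be a solution of \eqref{ode} which defines a degenerate expander. Then the kernel of $\mathcal L$ is spanned
by a positive invariant function. There are constants $A_\pm>0$ such that along every $C^2$ path in $\mathcal M$ through $g$,
\[
A_-\dot\sigma_-+A_+\dot\sigma_+=0\quad\text{at } g .
\]
If the velocity of the path at $g$ is a non-zero element of the kernel, then $\dot\sigma_\pm=0$ and
\[
A_-\ddot\sigma_-+A_+\ddot\sigma_+>0 .
\]
Moreover, the radius $r_0=\min g$ of the neck satisfies $e^{-1/m}\sqrt{m/2}\leq r_0<\sqrt{m/2}$.
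\end{theorem}

Our starting point is the method by which Lapointe \cite{Lap} found the rank of the eigenvalue $2$ on Lawson's bipolar
surfaces. One separates variables, takes eigenfunctions supplied by the geometry, counts their zeros, and uses monotonicity
in the angular frequency. Here the method gives the rank of the eigenvalue $0$ of $-\mathcal L$. Passing from the
positivity of a kernel element and the sign of a cubic integral to an exact count is a classical scheme for semilinear
equations (see \cite{AP}, \cite{CR}, \cite{KLO}). The new point is Proposition \ref{positive}, which gives that sign for
the quasilinear equation \eqref{ode}.

\subsection{Plan of the paper}
Section 2 describes the solutions of \eqref{ode} and reduces the classification to them. Section 3 is devoted to the Jacobi
operator. Theorems \ref{thm2} and \ref{thm1} are proved in section 4. Section 5 relates the result to variational
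methods and to the analogous problem for shrinkers.


\section{Equivariant expanders}
\subsection{Basic facts}
Put
\[
U(r)=\frac{r^2}2+m\log r,\qquad \varrho(r)=U'(r)=r+\frac mr\geq2 .
\]
An invariant expander is generated by curves in the half-plane $r>0$. In terms of the arclength $s$ and of the angle
$\theta$ with the $x$-axis, they satisfy
\begin{equation}
\label{arclength}
x_s=\cos\theta,\qquad r_s=\sin\theta,\qquad \theta_s=\varrho(r)\cos\theta-x\sin\theta .
\end{equation}
For a graph $r=g(x)$ we use throughout the notation
\[
T=g'=\tan\theta,\qquad c=\cos\theta,\qquad t=\frac m{g^2},\qquad \varrho=\varrho(g),
\]
so that \eqref{ode} reads $\theta'=\varrho-xT$. This equation is invariant under $x\mapsto-x$. For a graph $x=f(r)$ the
equation is
\begin{equation}
\label{rgraph}
f''=(1+f'^2)(f-\varrho f').
\end{equation}

\begin{lemma}
\label{global}
A solution of \eqref{ode} with initial data in $\mathcal M$ is defined on $\mathbb R$ and has the following properties.
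\begin{enumerate}
\item It has a unique critical point $x_0$, which is a minimum, and $|x_0|<\pi/4$. If $x_0\leq x\leq0$, then
$|x|T\leq1/2$.
\item If $\varrho\geq\varrho_0>0$ on an interval $[1,b]$, then on this interval
\begin{equation}
\label{slope}
T(x)\geq\frac{\varrho_0}b\left(1-e^{-b(x-1)}\right).
\end{equation}
\item The limits $\sigma_\pm$ exist and are at least $1/4$. As $x\to\infty$ we have $T\to\sigma_+$, $g-\sigma_+x\to0$ and
$\theta'\to0$. For every $x>0$,
\begin{equation}
\label{sigmamin}
\sigma_+\geq\min\left(g(x)/x,\ T(x)\right).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
At a critical point $g''=\varrho>0$, so there is at most one. Suppose that $T(0)<0$. As long as $x\geq0$ and $T<0$, we
have $\theta'\geq\varrho\geq2$ and $(\log c)'=-T\theta'\geq-mT/g$. Thus $cg^m$ increases, $g$ stays away from $0$, and $T$
vanishes at some $x_0<\pi/4$. The case $T(0)>0$ follows by reflection. If $x_0\leq x\leq0$, then $\theta'\geq2$ on
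$[x,0]$. Hence $2|x|\leq\pi/2-\theta(x)$, and $(\pi/2-\theta)T\leq1$ gives the rest of (1).

Let $r_0=g(x_0)$ and $p=g-xT$. Then $\theta'=p+m/g$ and
\begin{equation}
\label{intercept}
p'=-x(1+T^2)\left(p+\frac mg\right),\qquad \left(\frac gx\right)'=-\frac p{x^2}.
\end{equation}
For $0\leq x\leq\xi$ it follows that $-m/r_0\leq p(\xi)\leq\max(p(x),0)$. So $g/x$ and $T=(g-p)/x$ are bounded for $x$ away
from $0$, and the solution exists on $[0,\infty)$. Both quantities converge to
\[
\sigma_+=\frac{g(x)}x-\int_x^\infty\frac{p(\xi)}{\xi^2}\,d\xi\geq\frac{g(x)-\max(p(x),0)}x ,
\]
which is \eqref{sigmamin}.

On $[1,b]$ we have $T>0$, and $T'\geq\varrho_0-bT$ whenever the right-hand side is non-negative. This proves (2).
Taking $b=\varrho_0=2$ gives $T(2)>1/2$ and $g(2)>1/2$, so $\sigma_+\geq1/4$. Consequently $m/g\to0$, and
\eqref{intercept} implies $p\to0$. Hence $\theta'\to0$ and $g-\sigma_+x=x\int_x^\infty p\,\xi^{-2}d\xi\to0$.
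\end{proof}

\begin{prop}
\label{reduction}
The connected invariant expanders asymptotic to $\mathcal C(\sigma_-,\sigma_+)$ are the graphs of the solutions of
\eqref{ode} with these limits. There is exactly one disconnected invariant expander asymptotic to this cone, and it has
index and nullity $0$.
\end{prop}
\begin{proof}
An expander has no compact component, because $\Delta_\Sigma|X|^2=2n+2|X^\perp|^2>0$. There are two ends. So the profile is
either one curve with both ends at infinity, or two curves joining the axis $r=0$ to infinity.

In the first case $x$ runs from $-\infty$ to $+\infty$. At a point where $\cos\theta=0$ we have $x_{ss}=x$ by
\eqref{arclength}, and $x\neq0$ there because the curve is not the line $x=0$. Thus the critical points of $x$ are maxima with
$x<0$ or minima with $x>0$. The first of them would be a maximum with $x<0$, and it would be followed by a lower minimum. This is
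impossible, so the curve is a graph over the $x$-axis.

In the second case, $r_{ss}=\varrho>0$ at every critical point of $r$, so $r$ increases along both curves. Each component is an
entire graph $x=f(Y)$, with
\[
\sum_{i,j}\left(\delta_{ij}-\frac{f_if_j}{1+|\nabla f|^2}\right)f_{ij}+Y\cdot\nabla f-f=0 .
\]
Consider the nappe in $x\geq0$. The end of its graph solves \eqref{ode}, so \eqref{intercept} gives
$f-|Y|/\sigma_+\to0$ as before. By the maximum principle $f$ is unique and positive. It exists by \cite{EH}, \cite{ACI}. The
other nappe is treated in the same way, and the two graphs are disjoint. On each of them, the $x$-component $\nu_x$ of the unit
normal has no zeros and satisfies $\mathcal L\nu_x=-\nu_x$. Hence $-\mathcal L\geq1$.
\end{proof}

\subsection{Symmetry and compactness}
\begin{lemma}
\label{even}
If $\sigma_-=\sigma_+$, then $g$ is even.
\end{lemma}
\begin{proof}
If $x_0=0$, this follows from uniqueness for the initial value problem. Otherwise we may assume $x_0>0$. Write the two
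monotone branches as $x=f_1(r)$ and $x=-f_2(r)$, $r\geq r_0$. Both $f_i$ solve \eqref{rgraph}, and $f_1(r_0)=x_0=-f_2(r_0)$. The
functions $c_i=f_i'/\sqrt{1+f_i'^2}$ satisfy
\[
\left(e^Uc_i\right)'=e^Uf_i\sqrt{1-c_i^2},\qquad c_i(r_0)=1 .
\]
So $c_1>c_2$ for $r$ slightly larger than $r_0$, and $f_1-f_2$ is positive and increasing there. By Lemma \ref{global} it tends
to $0$ at infinity, so it has a positive interior maximum. At that point \eqref{rgraph} gives $(f_1-f_2)''>0$, a contradiction.
\end{proof}

\begin{lemma}
\label{proper}
For every $S$, the set $\{\max(\sigma_-,\sigma_+)\leq S\}$ lies in a compact subset of $\mathcal M$.
\end{lemma}
\begin{proof}
By reflection we may assume $T(0)\geq0$. For $0<x<g(0)/S$ we have $g/x>S$, so $T\leq S$ by \eqref{sigmamin}. In particular
$T(0)\leq S$. On the same interval $\theta'\geq g(0)-Sx$, and integration gives $g(0)^2\leq\pi S$.

Suppose that $\varepsilon=g(0)\to0$ along a sequence. The functions $G(\xi)=g(\varepsilon\xi)/\varepsilon$ satisfy
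\[
(\arctan G')'=\frac mG+\varepsilon^2(G-\xi G'),\qquad G(0)=1,\qquad 0\leq G'(0)\leq S .
\]
A subsequence converges locally to a solution with $\varepsilon=0$. The limit is convex and $G^m/\sqrt{1+G'^2}$ is constant on it.
Therefore $G'$ and $G/\xi$ both tend to infinity at the right end of its maximal interval. So for small $\varepsilon$ there is a
point where $T>S$ and $g/x>S$. This contradicts \eqref{sigmamin}.
\end{proof}


\section{The rank of the zero eigenvalue}
\subsection{Separation of variables}
The linearization of \eqref{ode} is the operator
\[
Lv=(c^2v')'+xv'-(1-t)v .
\]
The weight $W=c\,g^me^{(x^2+g^2)/2}$ satisfies $W'=xW/c^2$, so that
\[
W\,Lv=(Wc^2v')'-W(1-t)v .
\]
A vertical variation $v$ of the graph has normal component $cv$. Let $Y_k$ be a normalized spherical harmonic on $\mathbb S^m$ with
eigenvalue $\mu_k=k(k+m-1)$. Then
\[
\mathcal L(cvY_k)=c\left(Lv-\frac{\mu_k}{g^2}v\right)Y_k ,
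\]
and the second variation in the direction $cvY_k$ is
\begin{equation}
\label{form}
Q_k(v)=\int_{\mathbb R}W\left(c^2v'^2+\Big(1-t+\frac{\mu_k}{g^2}\Big)v^2\right)dx .
\end{equation}
The translations of $\mathbb R^{n+1}$ provide two explicit eigenfunctions, with $k=1$ and $k=0$ respectively:
\begin{equation}
\label{translations}
(L-t)1=-1,\qquad LT=-T .
\end{equation}
The first has no zeros. Correspondingly, $Q_1(v)\geq\int Wv^2$, and $Q_k$ increases with $k$. The hypersurface is complete and
$|A|$ is bounded, so this inequality extends to the $L^2$ kernel. Hence only the frequency $k=0$ contributes to the index and to the
nullity. We call the solutions of $Lv=0$ \emph{Jacobi fields}.

\subsection{Jacobi fields at infinity}
\begin{lemma}
\label{infinity}
The following statements hold at $+\infty$, and their reflections hold at $-\infty$.
\begin{enumerate}
\item If $Lv$ is bounded on $[1,\infty)$, then $v'$ and $v''$ are bounded there and $v/x$ has a limit. We call it the slope of $v$.
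\item The Jacobi fields of slope $0$ form a line. We call them decaying. They are the Jacobi fields that belong to $L^2(W)$ near $+\infty$.
If $u\neq0$ is one of them, then $x^2Wu$ has a finite non-zero limit, and $c^2u'/u+x\to0$.
\item The function $\sigma_+$ is $C^2$ on $\mathcal M$ and has no critical points. Along a $C^2$ path, $\dot\sigma_+$ and
$\ddot\sigma_+$ are the slopes of $u=\dot g$ and $w=\ddot g$. These functions satisfy
\begin{equation}
\label{second}
Lu=0,\qquad Lw=\left(2Tc^4u'^2\right)'+\frac{2m}{g^3}u^2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $V=v/x$ and $P=v-xv'$. By Lemma \ref{global}, the functions $(c^2)'$, $1/c$ and $xt$ are bounded on $[1,\infty)$. Therefore
\[
V'=-\frac P{x^2},\qquad P'=-\frac x{c^2}\Big[\big(1+O(1/x)\big)P+O(1)V+Lv\Big].
\]
For $b$ large and any $b'>b$, we obtain on $[b,b']$
\[
\sup|P|\leq|P(b)|+C\left(\sup|V|+\sup|Lv|\right),\qquad \sup|V-V(b)|\leq\frac{\sup|P|}b ,
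\]
with $C$ independent of $b$ and $b'$. If $b>2C$, these inequalities bound $P$ and $V$. So $V$ converges with error $O(1/x)$, and
(1) follows from $v'=V-P/x$ and from the equation. The estimates are uniform on compact subsets of $\mathcal M$.

The same inequalities show that for large $b$ the Jacobi field with $V(b)=1$ and $P(b)=0$ has non-zero slope. Let $v_1$ be a multiple
with slope $1$, so that $v_1'\to1$. For large $x$ a second Jacobi field is
\[
u=v_1\int_x^\infty\frac{d\xi}{Wc^2v_1^2}.
\]
Since $(1/W)'=-x/(Wc^2)$, l'H\^opital's rule gives $x^2Wu\to1$, and then $u'/u\sim-x/c^2$. Thus $u$ has slope $0$ and lies in $L^2(W)$,
whereas $v_1$ does not. The function $z=c^2u'+xu$ tends to $0$, and the equation $Lu=0$ is equivalent to
\begin{equation}
\label{z}
z'=(2-t)u .
\end{equation}
Hence $z=-\int_x^\infty(2-t)u=O(u/x)$, which proves (2).

Equations \eqref{second} are obtained by differentiating \eqref{ode}. By (1), the right-hand side of the second one is bounded. So the
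first and second derivatives of $g/x$ with respect to the initial data converge locally uniformly as $x\to\infty$. This gives (3), where
the absence of critical points follows from the existence of $v_1$.
\end{proof}

\subsection{Zeros and index}
Let $v_-$ be a non-zero Jacobi field which decays at $-\infty$, chosen positive near $-\infty$.
\begin{lemma}
\label{rank}
The function $v_-$ is positive on $(-\infty,x_0]$, and exactly one of the following holds.
\begin{enumerate}
\item It has no zeros and has positive slope at $+\infty$. The index and the nullity are $0$.
\item It has no zeros and decays at $+\infty$. The index is $0$ and the nullity is $1$.
\item It has one zero and has negative slope at $+\infty$. The index is $1$ and the nullity is $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a Jacobi field $v$, formula \eqref{translations} gives
\begin{equation}
\label{wronskian}
\omega'=WvT,\qquad\text{where}\quad\omega=Wc^2(v'T-vT').
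\end{equation}
Suppose that $v(a)=0$ and $v'(a)>0$ for some $a\geq x_0$. Then $\omega(a)\geq0$. To the right of $a$, the function $\omega$ is positive and
$v/T$ increases as long as $v>0$. So $v$ has no further zeros and does not decay at $+\infty$. The reflected statement shows that $v_-$ has
no zeros on $(-\infty,x_0]$. It follows that $v_-$ has at most one zero, and that it does not decay at $+\infty$ if it has one. This gives
the three cases. The nullities follow from Lemma \ref{infinity}.

The form $Q_0$ is non-negative if and only if the principal solution $v_-$ has no zeros (see \cite{Har}, Chapter XI). If a compactly
supported $v$ vanishes at $x_0$, then \eqref{translations} gives
\[
Q_0(v)=\int Wc^2T^2\left((v/T)'\right)^2+\int Wv^2\geq0 .
\]
Hence the index is at most $1$.
\end{proof}


\section{Degenerate expanders and the exact count}
\subsection{The third variation}
In this subsection and the next, $g$ is degenerate. By Lemma \ref{rank} it has a positive Jacobi field $u$ which decays at both ends. Set
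\[
\psi=Wu,\qquad q=\frac{c^2u'}u,\qquad y=q+x,\qquad \zeta=yT,\qquad A_\pm=\lim_{x\to\pm\infty}x^2\psi .
\]
By Lemma \ref{infinity}, $A_\pm>0$ and $y\to0$ at both ends. We have $\psi'=y\psi/c^2$, and \eqref{z} gives
\begin{equation}
\label{riccati}
y'=2-t-\frac{yq}{c^2},\qquad q'=1-t-\frac{yq}{c^2}.
\end{equation}
Using $T'=(\varrho-xT)/c^2$, we find $\zeta'=(2-t)T+y(\varrho-\zeta)/c^2$. On either monotone branch of $g$ we may take $r=g$ as the
variable, and this equation becomes
\begin{equation}
\label{zeta}
\frac{d\zeta}{dr}=2-t+\frac{\zeta(\varrho-\zeta)}{\sin^2\theta}.
\end{equation}

\begin{lemma}
\label{green}
Along every $C^2$ path through $g$ we have $A_-\dot\sigma_-+A_+\dot\sigma_+=0$. If $\dot g=u$, then
\[
A_-\ddot\sigma_-+A_+\ddot\sigma_+=2\int_{\mathbb R}\psi u^2\left(\frac m{g^3}-\frac{\zeta q^2}{c^2}\right)dx .
\]
\end{lemma}
\begin{proof}
Suppose that $Lv$ is bounded, and let $s_\pm=\lim_{x\to\pm\infty}v/|x|$. Then
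\[
\int_{\mathbb R}\psi\,Lv=\Big[\psi\,(c^2v'-qv)\Big]_{-\infty}^{+\infty}=A_-s_-+A_+s_+ ,
\]
because $v'$ is bounded and $q=-x+o(1)$. Taking $v=\dot g$ gives the first claim. For the second, take $v=\ddot g$ and use \eqref{second}.
Since $c^4u'^2=q^2u^2$, an integration by parts gives
\[
\int\psi\left(2Tc^4u'^2\right)'=-2\int\psi'\,Tq^2u^2=-2\int\psi u^2\,\frac{\zeta q^2}{c^2}.
\]
The boundary terms vanish because $u$ decays faster than any power of $x$.
\end{proof}

\subsection{Positivity of the integrand}
Put $r_*=\sqrt{m/2}$. Then $t>2$ if and only if $g<r_*$. Also, $\varrho(r)\geq3r_*$ for $r\leq r_*$.

\begin{prop}
\label{positive}
We have $r_0<r_*$ and $U(r_*)-U(r_0)\leq1$. At every point of $\mathbb R$,
\[
\frac{\zeta q^2}{c^2}<\frac m{g^3}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the sign of $y$.} The function $z=yu$ vanishes at $\pm\infty$ and satisfies \eqref{z}. The function $t$ increases up to $x_0$,
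decreases afterwards, and tends to $0$ at both ends. So $\{t>2\}$ is a non-empty bounded interval containing $x_0$, and in particular $r_0<r_*$.
The function $z$ decreases on this interval and increases on each side of it. Hence $y$ has exactly one zero $x_1$, it is positive on the left of
$x_1$ and negative on the right, and $g(x_1)<r_*$.

After a reflection we may assume $x_1\geq x_0$. Outside the interval $I=(x_0,x_1)$ we have $\zeta\leq0$, and the last inequality of the
proposition is clear. On $I$ we have
\[
T>0,\qquad y>0,\qquad r_0<g<r_* .
\]

\smallskip
\emph{Step 2: the radius of the neck.} On the branch $x<x_0$ we have $\zeta<0$, so \eqref{zeta} gives $d\zeta/dr\leq2-t+\varrho\zeta$. Since
$\zeta$ tends to $0$ at both ends of the branch, integration with the factor $e^{-U}$ yields
\begin{equation}
\label{neck}
\int_{r_0}^\infty\left(2-\frac m{r^2}\right)e^{-U}dr\geq0 .
\end{equation}
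With $\lambda=r^2/r_*^2$, a direct computation gives
\begin{gather*}
\varrho(r)\big(U(r)-U(r_*)\big)=\frac{r_*^3}4\left(2-\frac m{r^2}\right)\Phi(\lambda),\\
\Phi(\lambda)=(\lambda+2)\sqrt\lambda\left(1+\frac{2\log\lambda}{\lambda-1}\right).
\end{gather*}
Recall that $2/(\lambda+1)\leq\log\lambda/(\lambda-1)\leq1/\sqrt\lambda$. For $\lambda<1$ this gives $\Phi\leq9$. For $\lambda>1$ it gives
\[
\Phi\geq\frac{(\lambda+2)(\lambda+5)}{\lambda+1}=9+\frac{(\lambda-1)^2}{\lambda+1}\geq9 .
\]
In both cases $\varrho\,(U-U(r_*))\geq\frac94r_*^3\,(2-m/r^2)$. By \eqref{neck},
\[
0\leq\int_{r_0}^\infty\big(U-U(r_*)\big)e^{-U}\varrho\,dr=\big(U(r_0)-U(r_*)+1\big)e^{-U(r_0)} .
\]
Thus $U(r_*)-U(r_0)\leq1$.

\smallskip
\emph{Step 3: three estimates on $I$.} At a point of $I$ set $\delta=U(r_*)-U(g)$. Then $0<\delta\leq1$ and $r_*-g\leq\delta/(3r_*)$.

For $v=u$, the function $\omega$ in \eqref{wronskian} equals $\psi(\zeta-\varrho)$. It increases on $(x_0,\infty)$ and tends to $0$, so
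$\zeta<\varrho$ there. By \eqref{zeta}, $d\zeta/dr\geq2-t$ on $I$, and $\zeta$ vanishes at $x_1$. The function $m/r^2-2$ is convex and vanishes at
$r_*$. Therefore
\begin{equation}
\label{est1}
\zeta\leq\int_g^{r_*}\left(\frac m{r^2}-2\right)dr\leq\frac{(t-2)(r_*-g)}2\leq\frac{(t-2)\,\delta}{6r_*}.
\end{equation}

Next, on $I$ we have $-xT\leq1/2\leq\varrho/4$ by Lemma \ref{global}. Hence
\[
-\frac{d\log c}{dr}=\varrho-xT\leq\frac54\varrho .
\]
Since $c=1$ at the neck and $U(g)-U(r_0)\leq1-\delta$, we get
\begin{equation}
\label{est2}
c^{-2}\leq e^{5(1-\delta)/2}.
\end{equation}

Finally we show that
\begin{equation}
\label{est3}
|q|\leq\frac94\quad\text{on } I .
\end{equation}
By \eqref{riccati}, $y'<0$ at any point $x\leq0$ where $y=\sqrt2$. Since $y\to0$ at $-\infty$, we have $y<\sqrt2$ for $x\leq0$. So
$q<\sqrt2+\pi/4<9/4$ at the points of $I$ with $x\leq0$. Likewise $q'<0$ at any point $x\geq0$ where $q=\sqrt2$, and $q(0)=y(0)<\sqrt2$. So
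$q<\sqrt2$ for $x\geq0$.

For the lower bound, $q>-x$ on $I$, and it suffices to prove $x_1<9/4$. Otherwise $g<r_*$ on $[1,9/4]$, and \eqref{slope} applies with
$\varrho_0=3r_*$ and $b=9/4$. It gives
\[
g(9/4)>\int_1^{9/4}T\,dx\geq\frac{4r_*}3\left(\frac54-\frac49\right)=\frac{29}{27}\,r_* ,
\]
a contradiction.

\smallskip
\emph{Step 4: conclusion.} Let $\gamma=g/r_*$, so that $(t-2)/t=1-\gamma^2$. We have
\[
\gamma(1-\gamma^2)\leq\frac2{3\sqrt3}<\frac25,\qquad \delta\,e^{5(1-\delta)/2}\leq\frac25e^{3/2}<\frac95 .
\]
Since $m/g^3=t/g$, the estimates \eqref{est1}, \eqref{est2} and \eqref{est3} give on $I$
\[
\frac{g^3}m\cdot\frac{\zeta q^2}{c^2}\leq\frac16\,\gamma(1-\gamma^2)\,\delta\,e^{5(1-\delta)/2}\,q^2
\leq\frac16\cdot\frac25\cdot\frac95\cdot\frac{81}{16}=\frac{243}{400}<1 .\qedhere
\]
\end{proof}

\noindent{\bf Remark.} If $g$ is even, then so is $u$, and $x_0=x_1=0$. The interval $I$ is empty, and Step 1 alone gives the positivity of the
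integrand. The remaining estimates are needed for unequal apertures.

\subsection{The critical curve}
\begin{proof}[Proof of Theorem \ref{thm2}]
The kernel is described by Lemma \ref{rank}. A non-zero element of it is a multiple of $u$, and has slope $0$ at both ends. The two relations between
the derivatives of $\sigma_\pm$ follow from Lemma \ref{green} and Proposition \ref{positive}. The same proposition gives $r_0<r_*$ and
$m\log(r_*/r_0)\leq U(r_*)-U(r_0)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \cite{Chen} and Proposition \ref{reduction}, it remains to count the points of $\mathcal M$ with given $\sigma_\pm$ and to find their indices.
Let $D\subset\mathcal M$ be the set of degenerate solutions.

By Lemma \ref{infinity}, the level sets of $\sigma_-$ are $C^2$ curves, and their tangent vectors correspond to the multiples of $v_-$. Let $Z$ be a
nowhere vanishing $C^1$ vector field tangent to them. We orient it so that it corresponds to a positive multiple of $v_-$, which is a continuous
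choice because $v_-(x_0)>0$. Then $D=\{Z\sigma_+=0\}$, and Theorem \ref{thm2} gives
\begin{equation}
\label{fold}
Z(Z\sigma_+)>0\quad\text{on } D .
\end{equation}

Let $\Gamma$ be a connected component of a level set of $\sigma_-$. By \eqref{fold}, every critical point of $\sigma_+$ on $\Gamma$ is a strict local
minimum. So $\Gamma$ is not a circle, and it contains at most one critical point. Both ends of $\Gamma$ leave every compact subset of $\mathcal M$, and
$\sigma_+\to\infty$ along them by Lemma \ref{proper}. Hence $\Gamma$ contains exactly one point of $D$, where $\sigma_+$ attains its minimum on
$\Gamma$. Every larger value is taken exactly twice, once with $Z\sigma_+>0$ and once with $Z\sigma_+<0$. By Lemma \ref{rank}, these two solutions
have nullity $0$ and indices $0$ and $1$ respectively, while the point of $D$ has index $0$ and nullity $1$. In particular, $D$ is not empty.

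We now show that $D$ is connected. By \eqref{fold}, it is a closed $C^1$ submanifold of dimension one, transverse to $Z$. So $\sigma_-$ has non-zero
derivative along $D$. By the first relation in Theorem \ref{thm2}, $\sigma_+$ has negative derivative with respect to $\sigma_-$. Thus every component
of $D$ is an open arc whose ends leave every compact set. By Lemma \ref{proper}, $\sigma_-\to\infty$ and $\sigma_+$ stays bounded at one end, while
$\sigma_+\to\infty$ and $\sigma_-$ stays bounded at the other. The component therefore contains a point with $\sigma_-=\sigma_+$, which is an even
solution by Lemma \ref{even}.

The even solutions form the half-line $g'(0)=0$. Write $\sigma$ for the common value of $\sigma_\pm$ on it. At a degenerate even solution the positive
Jacobi field is even, because the kernel is one-dimensional. So it is tangent to the half-line, and Theorem \ref{thm2} gives $\dot\sigma=0$ and
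$\ddot\sigma>0$. Conversely, a critical point of $\sigma$ is degenerate, since the tangent Jacobi field has slope $0$ at both ends. Thus all critical points
of $\sigma$ are strict local minima, and there is at most one. Hence $D$ contains at most one even solution, and it is connected.

It follows that $\sigma_-$ maps $D$ bijectively onto an interval $(\alpha,\infty)$, where $\alpha\geq1/4$ by Lemma \ref{global}. On $D$ we have
$\sigma_+=\Theta(\sigma_-)$ with $\Theta$ decreasing and of class $C^1$. Since $D$ is invariant under reflection, $\Theta$ is an involution of
$(\alpha,\infty)$. Every component of a level set of $\sigma_-$ meets $D$ exactly once. So the level set is empty if $\sigma_-\leq\alpha$, and it is a single
curve $\Gamma$ with $\min_\Gamma\sigma_+=\Theta(\sigma_-)$ if $\sigma_->\alpha$. The description of $\Gamma$ given above completes the proof.
\end{proof}


\section{Variational methods and shrinking solutions}
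\subsection{Comparison with other approaches}
For general cones, expanders are produced by minimization (see \cite{Ding}), by a mountain pass argument \cite{BW2}, or by degree theory on the space of
asymptotically conical expanders (see \cite{BW1}, \cite{BW3}). These methods apply without symmetry, but they cannot exclude additional pairs of solutions
with indices of opposite parity. Theorem \ref{thm1} shows that no such pairs occur for double cones. In particular, a smooth unstable expander asymptotic to a
double cone is always the connected expander of index one in Theorem \ref{thm1}, whichever construction produced it.

Reversing the sign of the Gaussian weight turns \eqref{ode} into the equation of rotational self-shrinkers. Kleene and M{\o}ller \cite{KM} studied its conical
ends by means of the intercept $g-xg'$, which we also used in Lemma \ref{global}. They conjectured that Angenent's torus is the only embedded rotational shrinking
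torus. This was recently proved by Perdomo and Wei \cite{PW}; see also \cite{Duan} and \cite{Peng}. In that problem the profile is closed and there is no
parameter. For expanders the cone is a parameter and degenerate solutions do occur, so the count depends on the third variation.

\smallskip
\noindent{\bf Remark.} Theorem \ref{thm1} concerns smooth self-similar flows. It does not classify singular expanders or flows that are not self-similar. Nor
does it cover cones with two nappes in the same half-space, for which the connected profiles are not graphs over the axis.

\begin{thebibliography}{99}

\bibitem{AP} A. Ambrosetti and G. Prodi, \emph{On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. 93 (1972), 231--246.

\bibitem{ACI} S. Angenent, D. L. Chopp and T. Ilmanen, \emph{A computed example of nonuniqueness of mean curvature flow in $\mathbb R^3$}, Comm. Partial Differential Equations 20 (1995), 1937--1958.

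\bibitem{BW1} J. Bernstein and L. Wang, \emph{The space of asymptotically conical self-expanders of mean curvature flow}, Math. Ann. 380 (2021), 175--230.

\bibitem{BW2} J. Bernstein and L. Wang, \emph{A mountain pass theorem for asymptotically conical self-expanders}, Peking Math. J. 5 (2022), 213--278.

\bibitem{BW3} J. Bernstein and L. Wang, \emph{An integer degree for asymptotically conical self-expanders}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{Chen} L. Chen, \emph{Rotational symmetry of solutions of mean curvature flow coming out of a double cone}, J. Geom. Anal. 32 (2022).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation, perturbation of simple eigenvalues and linearized stability}, Arch. Rational Mech. Anal. 52 (1973), 161--180.

\bibitem{Ding} Q. Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. 376 (2020), 359--405.

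\bibitem{Duan} X. Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in $\mathbb R^3$}, arXiv:2612.01802.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{Har} P. Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

\bibitem{Hel} S. Helmensdorfer, \emph{A model for the behavior of fluid droplets based on mean curvature flow}, SIAM J. Math. Anal. 44 (2012), 1359--1371.

\bibitem{KM} S. J. Kleene and N. M. M{\o}ller, \emph{Self-shrinkers with a rotational symmetry}, Trans. Amer. Math. Soc. 366 (2014), 3943--3963.

\bibitem{KLO} P. Korman, Y. Li and T. Ouyang, \emph{An exact multiplicity result for a class of semilinear equations}, Comm. Partial Differential Equations 22 (1997), 661--684.

\bibitem{Lap} H. Lapointe, \emph{Spectral properties of bipolar minimal surfaces in $\mathbb S^4$}, Differential Geom. Appl. 26 (2008), 9--22.

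\bibitem{Peng} P. Peng, \emph{On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution}, arXiv:2612.06287.

\bibitem{PW} O. Perdomo and G. Wei, \emph{Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.

\end{thebibliography}

\end{document}
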